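# Strict inequalities in continuum percolation for every integrable connection function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random connection model on $\mathbb R^d$ with an arbitrary even integrable connection function that has a phase transition. We prove that the site threshold of the supercritical graph strictly exceeds its bond threshold, and we determine the gap up to constant factors throughout the supercritical phase. We also show that spreading out the connection function lowers the critical intensity at least linearly in the spreading parameter. No assumption is made on range, monotonicity, isotropy, regularity or moments.

## 1. Introduction

A *connection function* is an even measurable $f:\mathbb R^d\to[0,1]$ with $0<\int f<\infty$. The graph $\mathrm{RCM}(\lambda,f)$ has as vertices a Poisson process of intensity $\lambda$, and each pair $x,y$ is joined independently with probability $f(x-y)$. Let $\lambda_c(f)$ be the critical intensity for the existence of an infinite component. Always $\lambda_c(f)\int f\ge1$, and $\lambda_c(f)<\infty$ when $d\ge2$ [13].

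For $0<p\le1$, the *spread-out* function is $S_pf(x)=pf(p^{1/d}x)$. It has the same integral as $f$, and scaling gives
$$\lambda_c(S_pf)=p\,\lambda_c(pf).$$

### Previous results

The weak inequality $\lambda_c(S_pf)\le\lambda_c(f)$ appears in [7]. Franceschetti, Penrose and Rosoman [8] considered radial, nonincreasing $f$ of finite range. For the supercritical graph and for $p<1$, they proved
$$p_c^{\rm bond}<p_c^{\rm site},\qquad \lambda_c(pf)>\lambda_c(f),\qquad \lambda_c(S_pf)<\lambda_c(f).\tag{1}$$
They work in the plane and note that their proofs extend to higher dimensions. The first inequality is a continuum analogue of a theorem of Grimmett and Stacey [9]. Rosoman [14] extended the method to a class of infinite-range functions under additional regularity hypotheses; see the discussion in [4, §1].

For long-range bond percolation on $\mathbb Z^d$, Bäumler [3] proved a strict inequality of critical points for kernels whose values at neighbouring sites are comparable. Bethuelsen and Mönch [4] give strict monotonicity for summable invariant edge probabilities less than one on transitive graphs. These two results concern neither the continuum nor the comparison of site and bond thresholds.

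### New results

**Theorem 1.** Let $d\ge1$ and let $f$ be any connection function with $\lambda_c(f)<\infty$. Put $m_c=\lambda_c(f)\int f$ and $\alpha=e^{-m_c}$. There is $c=c(f)>0$ such that, for all $0<p<q\le1$,

- **(a)** $\lambda_c(S_qf)-\lambda_c(S_pf)\ge c\,(q-p)$;
- **(b)** $\lambda_c(pf)\ge (q/p)^{\alpha}\,\lambda_c(qf)$.

**Theorem 2.** Let $f$ be as in Theorem 1. There is $c'=c'(f)>0$ such that, for every $\lambda>\lambda_c(f)$, the thresholds $p_s=p_c^{\rm site}$ and $p_b=p_c^{\rm bond}$ of $\mathrm{RCM}(\lambda,f)$ almost surely satisfy
$$c'\,p_s(1-p_s)\ \le\ p_s-p_b\ \le\ (e^{m_c}-1)\,p_s(1-p_s).$$

So all three inequalities in (1) hold whenever there is a phase transition. The uniform bounds go beyond [8] even for Gilbert's disc graph.

The linear order in Theorem 1(a) cannot be improved in general. Letting $p\downarrow0$ gives $\lambda_c(S_qf)\ge(\int f)^{-1}+cq$. If $d>6$ and $\int|x|^2f<\infty$, then $\lambda_c(S_qf)\le(\int f)^{-1}+Cq$ for small $q$, by [10, Theorem 1.3].

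We also treat reductions of $f$ that are not proportional.

**Theorem 3.** Let $g\le f$ be connection functions that differ on a set of positive measure, with $\lambda_c(f)<\infty$. Then $\lambda_c(f)<\lambda_c(g)$ in each of the following cases:

- **(i)** $\sup g<1$;
- **(ii)** $f$ and $g$ are nonincreasing functions of the same norm.

Case (i) is a continuum counterpart of [4]. Case (ii) was announced without proof in [8], for finite range and the Euclidean norm. We do not know whether Theorem 3 holds with neither (i) nor (ii).

### Method

As in [2, 6, 8], we compare expected numbers of pivotal vertices and pivotal edges. The geometric constructions of [8] are unavailable for a general measurable $f$. Two arguments replace them.

The first is a smoothing estimate (Proposition 7). It uses the commutativity of convolution to show that any prescribed local pattern can be inserted at a positive fraction of the pivotal locations, and so plays the role of Kesten's pattern theorem [11]. The second (Lemma 8) is purely graph-theoretic. It turns an inserted 4-cycle into an excess of pivotal vertices over pivotal edges.

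## 2. Set-up

By dilating space, assume $\int f=1$, so that $m_c=\lambda_c(f)\ge1$. Fix $A\ge1$. We consider all intensities $\lambda$ and connection functions $\varphi$ satisfying
$$A^{-1}f\le\lambda\varphi\le Af.\tag{2}$$
The mean degree is $m=\lambda\int\varphi\le A$. Constants $c,C$ may depend on $f$, on $A$ and on indicated parameters. They do not otherwise depend on $\lambda$ or $\varphi$, and they never depend on the parameter $\gamma$ introduced next.

### The ghost vertex

Call the Poisson points *ordinary* vertices. Add a vertex $s$ at the origin, joined to them by the usual rule. As in [1], add also a *ghost* vertex $t$, joined to every other vertex independently with probability $\gamma\in(0,1/2]$. Call the resulting graph $G$, and put $\theta=\mathbb P(s\leftrightarrow t)$.

If $\mathcal C$ is the component of $s$ in $G-t$, then $\theta=1-\mathbb E(1-\gamma)^{|\mathcal C|}$. Hence $\theta$ tends to the percolation probability as $\gamma\downarrow0$.

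On the event $\{s\leftrightarrow t\}$ we make the following definitions.

- A *cut vertex* is an ordinary vertex lying on every path from $s$ to $t$.
- A *bridge* is an edge, not incident to $t$, lying on every such path.
- The two *sides* of a cut vertex $x$ are the components of $s$ and of $t$ in $G-x$.
- A *fork* is a cut vertex that is adjacent to $s$ or has at least two neighbours on one of its sides.

Off this event there are no such objects. Let $V$, $B$ and $F$ be the expected numbers of cut vertices, bridges and forks.

Every path from $s$ to $t$ visits the cut vertices $c_1,\dots,c_n$ in the same order. Put $c_0=s$ and $c_{n+1}=t$. Among the cut vertices, only $c_1$ can be adjacent to $s$, and only $c_n$ can be adjacent to $t$. Every bridge is one of the $n+1$ pairs $c_ic_{i+1}$. If both pairs containing a cut vertex are bridges, that vertex has exactly one neighbour on each side. So the number of forks is at most $2(n+1-\#\text{bridges})+1$, and
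$$F\le2(V-B)+3\theta.\tag{3}$$

### Russo's formula

Let $u$ range over a compact interval. Let $\lambda_u>0$ be smooth, and let $\varphi_u$ be affine in $u$ with $0\le\dot\varphi_u\le C\varphi_u$. Then $\theta$ is absolutely continuous in $u$, and almost everywhere
$$\frac{d\theta}{du}=\frac{\dot\lambda}{\lambda}\,V+\mathbb E\sum_{\text{bridges }xy}\frac{\dot\varphi(x-y)}{\varphi(x-y)}.\tag{4}$$

If the ordinary vertices are restricted to a ball, this is the usual Margulis–Russo formula; see [12, Chapter 19] for the Poisson term. As the ball grows, the sets of cut vertices and bridges almost surely become equal to those of $G$. Their sizes are at most the graph distance $\Delta$ from $s$ to $t$, when this is finite. In every volume $\mathbb P(k<\Delta<\infty)\le(1-\gamma)^k$, because on that event the first $k$ vertices of a breadth-first search from $s$ in $G-t$ are not joined to $t$. By uniform integrability, the integrated form of (4) passes to the limit. This argument also shows that $V<\infty$.

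### Deleting vertices

We use the multivariate Mecke equation [12, Theorem 4.4], often in the following form.

Attach to each configuration $G$ a countable family of objects $o$ with weights $w(G,o)\ge0$. Attach to each object a condition on one additional vertex, involving only its position and its edges to $G$. Let
$$I(G,o)=\lambda\int\mathbb P(\text{a vertex inserted at $y$ satisfies the condition}\mid G)\,dy.$$
Then, summing over sets $Z$ of $j$ ordinary vertices,
$$\mathbb E\sum_{|Z|=j}\sum_o w(G-Z,o)\,\mathbf 1\{\text{each }z\in Z\text{ satisfies the condition}\}=\mathbb E\sum_ow(G,o)\frac{I(G,o)^j}{j!}.\tag{5}$$
Thus deleting one vertex that satisfies the condition costs a factor $I$. Deleting a finite set of such vertices costs a factor $e^I$.

**Lemma 4.** Even without assumption (2), $V\le e^mB+\theta$.

*Proof.* Let $x$ be a cut vertex not adjacent to $t$, and let $y$ be the next vertex on a shortest path from $x$ to $t$. Delete all other neighbours of $x$ on its $t$-side. Then $xy$ becomes a bridge, and $x$ is its endpoint nearer to $s$. Apply (5) with the condition "adjacent to $x$", for which $I=m$. Cut vertices adjacent to $t$ contribute at most $\theta$. ∎

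### Crossings

Write $\mathbb E'$ for expectation restricted to $\{s\not\leftrightarrow t\}$. On this event let $C_s$ and $C_t$ be the components of $s$ and $t$. Put
$$a(x)=1-\prod_{y\in C_s}(1-\varphi(x-y)),\qquad b(x)=1-(1-\gamma)\prod_{y\in C_t\setminus\{t\}}(1-\varphi(x-y)).$$
These are the probabilities that a vertex inserted at $x$ is adjacent to $C_s$ and to $C_t$, respectively. Define
$$\psi(y)=\lambda\,\mathbb E'\!\int a(x)b(x+y)\,dx,$$
and let $T$ denote convolution with $\lambda\varphi$.

A *crossing of length $n$* is a path $v=(v_0,\dots,v_n)$ of distinct ordinary vertices, with vertex set $W$, such that

- $s\not\leftrightarrow t$ in $G-W$;
- $v_0$ is adjacent to $C_s(G-W)$, and $v_n$ is adjacent to $C_t(G-W)$.

By the Mecke equation, the intensity measure of the pairs $(G-W,v)$ is
$$\mathbf M_n(dG,dv)=\mathbf 1\{s\not\leftrightarrow t\}\,\mathbb P(dG)\;a(v_0)\prod_{i=1}^n\varphi(v_i-v_{i-1})\;b(v_n)\,\lambda^{n+1}dv.$$
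Its total mass is $T^n\psi(0)$. Crossings of length $0$ are exactly the cut vertices, so $\psi(0)=V$. For $h\ge0$ and $1\le j\le n$,
$$\int h(v_j-v_0)\,d\mathbf M_n=\int h(y)\,(\lambda\varphi)^{*j}(y)\,T^{n-j}\psi(y)\,dy.\tag{6}$$

We claim that $\psi$ is bounded and that
$$\psi\le T\psi+\theta.\tag{7}$$
The expected number of cut vertices adjacent to $t$ is $\lambda\gamma\,\mathbb E'\int a$, and it is at most $\theta$. This gives $\psi\le\theta/\gamma$. Next,
$$b(y)\le\gamma+\sum_{z\in C_t\setminus\{t\}}\varphi(y-z).$$
Deleting such a $z$ leaves $C_s$ unchanged, and $z$ is adjacent to $C_t(G-z)$. The Mecke equation therefore gives
$$\mathbb E'[a(x)b(y)]\le\gamma\,\mathbb E'[a(x)]+\lambda\int\varphi(y-z)\,\mathbb E'[a(x)b(z)]\,dz.$$
Integrating over $x$ with $y-x$ fixed proves (7).

## 3. A local surgery lemma

For a symmetric measurable set $H\subset\mathbb R^d$, an *$H$-bridge* is a bridge $xy$ with $x-y\in H$. Let $\mathcal P$ be one of the following properties of an ordinary vertex: being a cut vertex, being a fork, or being an endpoint of an $H$-bridge. Each of them implies being a cut vertex.

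Call a finite set of ordinary vertices *connected* if it induces a connected subgraph. A connected set $W$ *yields* $\mathcal P$ if there are

- a connected subset $U\subset W$, and
- a set $Z$ of ordinary neighbours of $W$, disjoint from $W$,

such that some vertex of $U$ has $\mathcal P$ in $G-Z-(W\setminus U)$.

**Lemma 5.** For every $L$,
$$\mathbb E\,\#\{W:|W|=L,\ W\text{ yields }\mathcal P\}\le C_L\;\mathbb E\,\#\{x:x\text{ has }\mathcal P\}.$$

*Proof.* Suppose $x$ has $\mathcal P$. On each side of $x$ choose *witness paths* as follows. Let $Y$ be the set of neighbours of $x$ on that side. Within the side, take a shortest path from $Y$ to the terminal ($s$ or $t$), and let $y$ be its first vertex. If $|Y|\ge2$, take also a shortest path within the side from $Y\setminus\{y\}$ to $y$. Deleting any ordinary vertex $z\ne x$ that lies on no witness path preserves property $\mathcal P$ of $x$.

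A vertex of the side at graph distance at most $j$ from $x$ is at distance at most $j-1$ from $Y$ within the side. If it lies on the first witness path, it is among the first $j$ vertices of that path. If it lies on the second, it is among the first $j$ or the last $j$. So at most $6j$ witness vertices lie within distance $j$ of $x$.

Let $N_j$ be the expected number of sequences $(x_1,\dots,x_j)$ of distinct ordinary vertices such that $x_1$ has $\mathcal P$ and each later vertex is adjacent to an earlier one. In a sequence counted by $N_{j+1}$, the last vertex is either a witness vertex of $x_1$, for which there are at most $6j$ choices, or it can be deleted. By (5) the deletion costs at most $jm$. Hence
$$N_{j+1}\le j(6+m)N_j.$$

Now suppose $W$ yields $\mathcal P$. List $W$ starting with the vertex that has $\mathcal P$, then the rest of $U$, then $W\setminus U$, with each later vertex adjacent to an earlier one. Delete $Z$, and then delete $W\setminus U$ in reverse order. By (5), the expected number of such sets $W$ is at most
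$$e^{Lm}\sum_{j=1}^L(Lm)^{L-j}N_j\le C_LN_1.\qquad∎$$

Call $W$ *separating* if $s\leftrightarrow t$ in $G$ but not in $G-W$. A connected separating set yields a cut vertex. To see this, list it as $x_1,\dots,x_L$ with connected initial segments. Take the least $j$ such that $s\leftrightarrow t$ in $G-\{x_{j+1},\dots,x_L\}$. Then $x_j$ is a cut vertex of that graph. Therefore
$$\mathbb E\,\#\{\text{connected separating sets of size }L\}\le C_LV.\tag{8}$$

## 4. The smoothing estimate

Our aim is to bound the single value $\psi(0)=V$ by averages of the functions $T^n\psi$.

For $\zeta>0$ put
$$\xi=1-\frac{\zeta}{4A},\qquad \kappa=2(A+3)\zeta^2.$$
Fix $\zeta$ so small that
$$\zeta A+\zeta^2\le\tfrac12\qquad\text{and}\qquad \eta:=\max\{(\zeta+\kappa)e^{A},\ (\xi+\kappa)e^{\zeta^2}\}<1.$$
This is possible because $1-\xi$ has order $\zeta$, while $\kappa$ has order $\zeta^2$. Then fix $\ell$ with $A\int_{|x|>\ell}f\le\zeta^2$.

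Call an edge *short* if its length is at most $\ell$, and *long* otherwise. Split $\varphi=\varphi_0+\varphi_1$ and $T=T_0+T_1$ into short and long parts. By (2), $\lambda\int\varphi_1\le\zeta^2$.

**Lemma 6.** $\displaystyle\sum_{n\ge0}(\zeta T_0+\xi T_1)^n\psi(0)\le\frac{4V}{1-\eta}$.

*Proof.* For a crossing, let $n_0$ and $n_1$ be its numbers of short and long steps. In this proof $C_s$ and $C_t$ always denote the components after the crossing has been removed. The sum to be bounded is
$$\Sigma=\mathbb E\sum_{\text{crossings}}\zeta^{n_0}\xi^{n_1}.$$

*Step 1: reduction to induced crossings.* Call a crossing $(w_0,\dots,w_r)$ *induced* if nonconsecutive vertices are not adjacent, only $w_0$ is adjacent to $C_s$, and only $w_r$ is adjacent to $C_t$.

Every crossing $(v_0,\dots,v_n)$ has a subsequence $w_j=v_{i_j}$ with these adjacency properties. Let $v_{i_0}$ be the last vertex adjacent to $C_s$. Given $i_j$, stop if $v_{i_j}$ is adjacent to $C_t$. Otherwise let $v_{i_{j+1}}$ be its last neighbour in the crossing.

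Put $K=\zeta\varphi_0+\xi\varphi_1$ and $K_l=\lambda^{l-1}K^{*l}$. We have $\lambda\int K\le1/2$. Since $\varphi\le1$, expanding the convolution gives $\|K_2\|_\infty\le(A+3)\zeta^2$. Hence
$$\sum_{l\ge2}\|K_l\|_\infty\le\kappa.\tag{9}$$

Use the Mecke equation to write $\Sigma$ as an integral over a graph with $s\not\leftrightarrow t$ and inserted points $v_0,\dots,v_n$. Split it according to the indices $i_0<\dots<i_r$. Let $\pi(w)$ be the probability that

- nonconsecutive $w_j$ are not adjacent;
- among the $w_j$, exactly $w_0$ is adjacent to $C_s$ and exactly $w_r$ is adjacent to $C_t$.

The probability that $v$ is a crossing with the given indices, multiplied by its weight, is at most
$$\pi(w)\prod_{i=1}^nK(v_i-v_{i-1})\prod_{j:\ i_j-i_{j-1}\ge2}\varphi(w_j-w_{j-1}),$$
because the three factors concern disjoint sets of pairs.

Now integrate out the discarded points and sum over their numbers. The portions before $w_0$ and after $w_r$ each contribute at most $\sum_{i\ge0}2^{-i}=2$. By (9), each gap between consecutive $w_j$ contributes the kernel
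$$K+\varphi\sum_{l\ge2}K_l\le(\zeta+\kappa)\varphi_0+(\xi+\kappa)\varphi_1.$$
Applying the Mecke equation to the remaining points $w_j$ gives
$$\Sigma\le4\,\mathbb E\sum_{\text{induced crossings}}(\zeta+\kappa)^{n_0}(\xi+\kappa)^{n_1}.$$

*Step 2: making the crossing identifiable.* Given an induced crossing, call a vertex *distracting* if it lies outside the crossing and outside $C_s\cup C_t$, and for some $j<r$ one of the following holds:

- it is joined to $w_j$ by a long edge;
- it is joined to $w_j$, and the step $w_jw_{j+1}$ is short.

Call an induced crossing *bare* if it has no distracting vertices. Deleting all distracting vertices leaves $C_s$ and $C_t$ unchanged and makes the crossing bare. In (5) we have $I\le An_0+\zeta^2n_1$. Therefore
$$\Sigma\le4\sum_{r\ge0}\eta^r\,\mathbb E\,\#\{\text{bare crossings of length }r\}.$$

In a bare crossing, $w_0$ is a cut vertex and $C_s$ is its $s$-side. For $j<r$, consider the neighbours of $w_j$ outside $C_s\cup\{w_0,\dots,w_{j-1}\}$. If the next step is long, exactly one of them is joined to $w_j$ by a long edge, namely $w_{j+1}$. If the next step is short, $w_{j+1}$ is the only one. So a bare crossing is determined by $w_0$ and $r$, and each expectation in the last display is at most $V$. ∎

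**Proposition 7.** Let $h\ge0$ be measurable and not almost everywhere zero. There are $N$ and $C$, depending only on $f$, $A$ and $h$, such that
$$V\le C\sum_{n=0}^N\int h(y)\,T^n\psi(y)\,dy+4\theta.$$

*Proof.* Let $\rho$ be the probability density proportional to $f\mathbf 1_{\{|x|\le\ell\}}$. It is bounded, even and compactly supported. By the local limit theorem for bounded densities [5, Theorem 19.1], $j^{d/2}\rho^{*j}$ converges to a positive constant, uniformly on bounded sets. By (2),
$$\frac{\rho}{2A}\le\lambda\varphi_0\le A\,\mathbf 1_{\{|x|\le\ell\}}.$$
Put $\omega=\zeta/(3A)$. Since $(3/2)^jj^{-d/2}\to\infty$, there is $j_0$ such that
$$\zeta^jT_0^j\ge\omega^jT_0\qquad(j\ge j_0),$$
as an inequality between convolution kernels.

The operators $T_0$ and $T_1$ commute, so
$$\sum_{n\ge0}(\zeta T_0+\xi T_1)^n=\sum_{j,k\ge0}\binom{j+k}{k}\zeta^j\xi^kT_0^jT_1^k.$$
Moreover,
$$\sum_{j\ge j_0}\binom{j+k}k\omega^j\ge\omega^{j_0}\sum_{j\ge0}\binom{j+k}k\omega^j=\omega^{j_0}(1-\omega)^{-k-1}.$$
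Lemma 6 now gives
$$\sum_{k\ge0}\tau^k\,T_0T_1^k\psi(0)\le CV,\qquad\text{where }\ \tau=\frac{1-\zeta/(4A)}{1-\zeta/(3A)}>1.\tag{10}$$

On the other hand, (7) reads $\psi\le T_1\psi+(T_0\psi+\theta)$. Since $\psi$ is bounded and the kernel of $T_1$ has mass at most $1/2$, iteration gives
$$V=\psi(0)\le\sum_{k\ge0}T_0T_1^k\psi(0)+2\theta.$$
By (10), there is $k_0=k_0(f,A)$ such that the terms with $k>k_0$ sum to at most $V/2$. Thus
$$V\le2\sum_{k\le k_0}T_0T^k\psi(0)+4\theta.$$

Finally, the local limit theorem provides $j$ such that $h*\rho^{*j}$ is bounded away from zero on $\{|x|\le\ell\}$. Then $T_0\phi(0)\le C\int h\,T^j\phi$ for every $\phi\ge0$. Take $\phi=T^k\psi$ and $N=j+k_0$. ∎

## 5. Proofs of Theorems 1 and 2

A *diamond* of length $n\ge2$ consists of an ordinary vertex $v'$ and a crossing $(v_0,\dots,v_n)$ of $G-v'$, with $v'$ adjacent to both $v_0$ and $v_2$.

**Lemma 8.** Let $W$ be the vertex set of a diamond. Then either $W$, or $W$ together with one ordinary neighbour, yields a fork.

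*Proof.* Let $C_s$ and $C_t$ be the components of $s$ and $t$ in $G-W$. Let $W_s$ and $W_t$ be the sets of vertices of $W$ adjacent to them. Then $v_0\in W_s$ and $v_n\in W_t$.

If $W_s=\{v_0\}$, then $v_0$ is a cut vertex with the two $t$-side neighbours $v_1$ and $v'$, and we are done.

Otherwise $|W_s|\ge2$. Choose an inclusion-minimal connected $U\subset W$ such that the numbers $k_s=|U\cap W_s|$ and $k_t=|U\cap W_t|$ satisfy
$$k_s\ge1,\qquad k_t\ge1,\qquad k_s+k_t\ge3.$$
Put $G'=G-(W\setminus U)$. Then $s\leftrightarrow t$ in $G'$.

*Case 1: $k_t=1$.* The vertex of $U\cap W_t$ is a cut vertex of $G'$. Let $x$ be the first cut vertex of $G'$ that lies in $U$. Since $k_s\ge2$, there is a path in $U$ from a vertex of $W_s\setminus\{x\}$ to $x$. Its penultimate vertex lies in $U$ and is an $s$-side neighbour of $x$. If it were the only $s$-side neighbour, it would be an earlier cut vertex in $U$. So $x$ is a fork of $G'$.

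*Case 2: $k_s=1$.* This is symmetric to Case 1.

*Case 3: $k_s,k_t\ge2$.* Let $x$ and $y$ be distinct leaves of a spanning tree of $U$. Removing either one leaves a connected set that meets both $W_s$ and $W_t$. Minimality therefore forces
$$U\cap W_s=U\cap W_t=\{x,y\}.$$
If $x$ is adjacent to $s$ or has two neighbours in $C_s$, then $x$ is a fork of $G-(W\setminus\{x\})$. The same applies to $y$. So we may assume that $x$ and $y$ have unique neighbours $x'$ and $y'$ in $C_s$, both ordinary.

If $x'=y'$, this vertex is a cut vertex of $G'$ with $t$-side neighbours $x$ and $y$. Hence $W\cup\{x'\}$ yields a fork.

If $x'\ne y'$, we may assume that $y'$ is at least as far from $s$ in $C_s$ as $x'$ is. Then $s$ is still connected to $x'$ in $C_s-y'$, and $x$ is a cut vertex of $G'-y'$. It has a neighbour in $C_t$. It has a second $t$-side neighbour on a path in $U$ from $x$ to $y$. So $W$ yields a fork, with $Z=\{y'\}$. ∎

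**Proposition 9.** Under (2), $V\le C\lambda F+4\theta$.

*Proof.* By (5) and (6), the expected number of diamonds of length $n$ is
$$\int\lambda(\varphi*\varphi)(v_2-v_0)\,d\mathbf M_n=\lambda^3\int(\varphi*\varphi)^2\,T^{n-2}\psi\ \ge\ \frac1{A^4\lambda}\int(f*f)^2\,T^{n-2}\psi.$$
A set of at most $n+3$ vertices contains at most $(n+3)!$ diamonds of length $n$. By Lemmas 5 and 8, the left-hand side is therefore at most $C_nF$. Now apply Proposition 7 with $h=(f*f)^2$. ∎

Write $\Lambda(p)=p\lambda_c(pf)=\lambda_c(S_pf)$. Then $\Lambda\ge1$ and $\Lambda(1)=m_c$.

**Proof of Theorem 1(a).** Take $A=m_c+1$. The pairs $(\lambda,\varphi)=(m/u,\,uf)$, with $m\in[1/2,A]$ and $u\in(0,1]$, all satisfy (2). Proposition 9 and (3) give $uV\le C(V-B)+C'\theta$. Hence
$$B-V\le-cuV+C\theta,\tag{11}$$
with constants independent of $m$, $u$ and $\gamma$. We may assume $c\le\log2$.

Suppose $\Lambda(q)<A$, and take $m_0\in(\Lambda(q),A]$. For $u\in[p,q]$ set $m(u)=m_0e^{-c(q-u)}$, which lies in $[1/2,A]$. Along this curve, (4) and (11) give
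$$\frac{d\theta}{du}=\Big(c-\frac1u\Big)V+\frac Bu\le\frac{C\theta}u.$$
So $\theta|_{u=q}\le(q/p)^C\,\theta|_{u=p}$. Let $\gamma\downarrow0$. The model percolates at $u=q$, and therefore it percolates at $u=p$. Letting $m_0\downarrow\Lambda(q)$ gives
$$\Lambda(p)\le e^{-c(q-p)}\Lambda(q).$$
The case $q=1$ shows that $\Lambda\le m_c<A$ everywhere, so this inequality holds for every $q$. Since $\Lambda(p)\ge1$, we conclude that $\Lambda(q)-\Lambda(p)\ge c(q-p)$. ∎

**Proof of Theorem 1(b).** Take $0<\lambda_0<\lambda_c(qf)$. For $u\in[p,q]$ set $\varphi_u=uf$ and $\lambda_u=\lambda_0(q/u)^\alpha$. The mean degree is $u\lambda_u\le q\lambda_0\le\Lambda(q)\le m_c$. By (4) and Lemma 4,
$$u\,\frac{d\theta}{du}=B-\alpha V\ge-\theta.$$
So $\theta|_{u=p}\le(q/p)\,\theta|_{u=q}$, and the right-hand side tends to $0$ as $\gamma\downarrow0$. Thus $\lambda_c(pf)\ge\lambda_0(q/p)^\alpha$. Let $\lambda_0\uparrow\lambda_c(qf)$. ∎

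**Proof of Theorem 2.** Site and bond percolation with parameter $p$ produce $\mathrm{RCM}(p\lambda,f)$ and $\mathrm{RCM}(\lambda,pf)$, respectively. In each, the existence of an infinite component has probability $0$ or $1$. By Fubini's theorem both thresholds are almost surely constant, and $p_s=\lambda_c(f)/\lambda$.

By Theorem 1, $\lambda_c(pf)$ is strictly decreasing in $p$, while $p\lambda_c(pf)$ is increasing. Hence $\lambda_c(pf)$ is continuous in $p$. It tends to infinity as $p\downarrow0$. So $p_b$ is the unique solution of $\lambda_c(p_bf)=\lambda$, and $p_b<1$. By Theorem 1(a),
$$p_s-p_b=\frac{\Lambda(1)-\Lambda(p_b)}\lambda\ge\frac{c}{m_c}\,p_s(1-p_b).$$
In particular $p_b<p_s$, and the lower bound follows.

Theorem 1(b) gives $p_b\ge p_s^{1/\alpha}$. Since $1/\alpha-1=e^{m_c}-1\ge1$, Bernoulli's inequality gives
$$p_s-p_b\le p_s\big(1-p_s^{1/\alpha-1}\big)\le(e^{m_c}-1)\,p_s(1-p_s).\qquad∎$$

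## 6. Proof of Theorem 3

Let $\varphi=\varphi_u=g+u(f-g)$ with $u\in[1/4,1/2]$, and let $\lambda\in[m_c/2,5m_c]$. Then (2) holds with $A=8m_c$. Constants may now depend on $g$ as well.

Choose $\varepsilon>0$ and a symmetric set $H$ of positive measure on which $f-g\ge4\varepsilon$. Then $\varphi\ge\varepsilon$ on $H$. In case (i), decrease $\varepsilon$ so that $\varphi\le1-\varepsilon$ everywhere.

In case (ii), the two radial profiles differ at a common point of continuity. We can therefore take $H=\{r<\|x\|<R\}$ with $r>0$. Monotonicity then gives
$$\varphi(x)\ge\varepsilon\ \text{ if }\|x\|<R,\qquad\varphi(x)\le1-\varepsilon\ \text{ if }\|x\|>r.\tag{12}$$

Let $B_H$ be the expected number of $H$-bridges. We shall prove that
$$V\le C(B_H+\theta).\tag{13}$$

This suffices. By Theorem 1,
$$m_c\le\lambda_c(\varphi_{1/4})\le\lambda_c(f/4)\le4m_c.$$
Take $\lambda_0$ slightly larger than $\lambda_c(\varphi_{1/4})$, and set $\lambda_u=\lambda_0e^{-c(u-1/4)}$. For a sufficiently small constant $c$, (4) and (13) give
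$$\frac{d\theta}{du}\ge-cV+\varepsilon B_H\ge-\theta.$$
Letting $\gamma\downarrow0$ shows that percolation persists up to $u=1/2$. Hence
$$\lambda_c(f)\le\lambda_c(\varphi_{1/2})\le e^{-c/4}\lambda_c(\varphi_{1/4})<\lambda_c(g).$$

### 6.1 Good insertions

Consider a graph $G$ with $s\not\leftrightarrow t$ and new points $v=(v_0,\dots,v_n)$. An index $i\in\{0,\dots,n+1\}$ defines a *left set* $C_s\cup\{v_j:j<i\}$ and a *right set* $C_t\cup\{v_j:j\ge i\}$. A *cross pair* consists of a left vertex and a right vertex, at least one of which is new.

Call $(G,v)$ *good* if, for some $i$, the following two conditions hold.

1. Every cross pair has edge probability at most $1-\varepsilon$.
2. There is a *key pair* with displacement in $H$. For $1\le i\le n$ this must be $v_{i-1}v_i$. For $i=0$ it must join $C_s$ to $v_0$. For $i=n+1$ it must join $v_n$ to $C_t\setminus\{t\}$.

We will show that, for some constant $N$,
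$$V\le C\sum_{n\le N}\mathbf M_n(\text{good})+C\theta.\tag{14}$$

First we deduce (13) from (14). We may assume $V>2C\theta$, so that $\sum_{n\le N}\mathbf M_n(\text{good})\ge cV$. Put
$$X=\sum_{j=0}^n\ \sum_{y\in G\text{ ordinary}}\varphi(v_j-y).$$
Given $(G,v)$, the event that $y$ is adjacent to $v_j$ is nonnegatively correlated with the event that $v$ is a crossing, by Harris's inequality. When both occur, $\{v_0,\dots,v_n,y\}$ is a connected separating set. So (8) gives $\int X\,d\mathbf M_n\le C_nV$. By Markov's inequality there is a constant $M$ such that
$$\sum_{n\le N}\mathbf M_n(\text{good},\ X\le M)\ge cV/2.$$

Fix a good $(G,v)$ with $X\le M$, and condition on $v$ being a crossing. For $1\le i\le n$, the crossing event involves no cross pair except the key pair. For $i\in\{0,n+1\}$, its only requirement on cross pairs is met as soon as the key pair is an edge. Also, $1-x\ge e^{-x/\varepsilon}$ for $0\le x\le1-\varepsilon$. So, with conditional probability at least
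$$\varepsilon\exp\big(-(M+(N+3)^2)/\varepsilon\big),$$
the key pair is an edge and no other cross pair is.

On this event, delete all neighbours of $W=\{v_0,\dots,v_n\}$ that lie outside $W\cup C_s\cup C_t$. The key pair becomes an $H$-bridge. Thus $W$ yields an endpoint of an $H$-bridge. Each $W$ has at most $(N+1)!$ orderings, so Lemma 5 gives $V\le CB_H$. This proves (13), given (14).

In case (i), every insertion with $v_1-v_0\in H$ is good. So (14) follows from (6), (2) and Proposition 7 with $h=f\mathbf 1_H$.

### 6.2 Proof of (14) in case (ii)

Distances are now measured in the given norm, and the ghost is ignored when measuring them. Recall that $V=\lambda\int\mathbb E'[a(x)b(x)]\,dx$.

On $\{s\not\leftrightarrow t\}$, the set $C_t$ is the component of $t$ in $G-s$. Stationarity therefore gives $\mathbb E'[b(x)]\le\theta$. So the region $\|x\|\le R$ contributes at most $C\theta$ to $V$. From now on let $\|x\|>R$, and let $D_j$ be the closed ball of radius $jR$ about $x$.

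**Clearing a ball.** For any nonnegative function $\Phi$ of $C_t$,
$$\mathbb E'[a(x)\Phi]\le C\,\mathbb E'[\bar a\,\Phi;\ C_s\cap D_1=\emptyset],\qquad\text{where }\ \bar a=a(x)+\int_{D_1}a.\tag{15}$$
To prove this, consider the component of $s$ after all vertices in $D_1$ are removed. Let $Z$ be the set of its neighbours in $D_1$. If $Z=\emptyset$, then $C_s$ already avoids $D_1$. Otherwise bound $a(x)$ by $1$ and delete $Z$. This leaves $C_t$ unchanged and makes $C_s$ avoid $D_1$. Summing (5) over $j\ge1$ gives the factor $\exp(\lambda\int_{D_1}a)-1\le C\int_{D_1}a$, which proves (15).

The same argument clears $C_t$ from $D_2$, at the price of replacing $b(x)$ by $\bar b=b(x)+\int_{D_2}b$.

First clear $C_s$ from $D_1$. Then, on the event that $C_s$ avoids $D_{100}$, clear $C_t$ from $D_2$. We obtain
$$\begin{aligned}\mathbb E'[a(x)b(x)]\le{}&C\,\mathbb E'[b(x);\ R<\operatorname{dist}(x,C_s)\le100R]\\&+C\,\mathbb E'[\bar a;\ 2R<\operatorname{dist}(x,C_t)\le100R]\\&+C\,\mathbb E'[\bar a\bar b;\ \operatorname{dist}(x,C_s\cup C_t)>100R].\end{aligned}\tag{16}$$

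**The last term.** Let $E_j=\{y:(j-1)R\le\|y-x\|\le(j+1)R\}$. On the event in the last term of (16), we claim that
$$\sup_{D_2}a\le C\int_{E_{10}}a,\qquad\sup_{D_2}b\le C\int_{E_{20}}b.\tag{17}$$

For $z\in C_s$ put $k_z=\sup_{y\in D_2}\varphi(z-y)$, and let $k=\sum_zk_z$. Then $\sup_{D_2}a\le\min(1,k)$, and we may assume $k>0$. Let $O_z\subset E_{10}$ be the ball of radius $R$ centred on the segment $[x,z]$ at distance $10R$ from $x$. Every point of $O_z$ is closer to $z$ than any point of $D_2$ is. So $\varphi(z-\cdot)\ge k_z$ on $O_z$. By concavity,
$$a(y)\ge1-\exp\Big(-\sum_zk_z\mathbf 1_{O_z}(y)\Big)\ge\frac{1-e^{-k}}{k}\sum_zk_z\mathbf 1_{O_z}(y).$$
Integration gives $\int_{E_{10}}a\ge c\min(1,k)$.

The proof for $b$ is the same, with $k_t=\gamma$ and with any ball of radius $R$ in $E_{20}$ as $O_t$. The sum $k$ is almost surely finite, because $k_z\le C\int_{E_{20}}\varphi(z-y)\,dy$ for ordinary $z\in C_t$. This proves (17).

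Integrating (16) over $x$ and using (17), we get $V\le C(\theta+J_s+J_t+J_0)$, where
$$J_s=\int\mathbb E'[b(x);\ R<\operatorname{dist}(x,C_s)\le101R]\,dx,$$
$$J_t=\int\mathbb E'[a(x);\ R<\operatorname{dist}(x,C_t)\le101R]\,dx,$$
$$J_0=\iint\mathbb E'\big[a(y)b(x);\ 8R\le\|x-y\|\le32R,\ \operatorname{dist}([y,x],C_s\cup C_t)>2R\big]\,dx\,dy.$$

**Inserting a chain.** Suppose $R<\|x-y\|\le101R$. Take 301 equally spaced points on the segment $[y,x]$, the first at distance $(r+R)/2$ from $y$ and the last equal to $x$. A *chain from $y$ to $x$* is a sequence $x_0,\dots,x_{300}=x$ obtained by moving each of the first 300 points by at most $(R-r)/10$.

The set of chains has a fixed positive volume. In every chain, $x_0-y\in H$, every point is farther than $r$ from $y$, and consecutive points are less than $R$ apart. By (12), each step has edge probability at least $\varepsilon$.

- **For $J_s$,** let $y$ be a point of $C_s$ nearest to $x$. Then $y$ is also a nearest point of $C_s$ to every point of $[y,x]$. So any chain from $y$ to $x$ stays farther than $r$ from $C_s$. It is a good insertion with $i=0$, and $a(x_0)\ge\varepsilon$. Hence $J_s\le C\,\mathbf M_{300}(\text{good})$.
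- **For $J_t$,** use a nearest point of $C_t$ and reverse the chain. This is a good insertion with $i=301$, and it gives the same bound.
- **For $J_0$,** the sequence $(y,x_0,\dots,x_{300})$ is a good insertion with $i=1$. Hence $J_0\le C\,\mathbf M_{301}(\text{good})$.

This proves (14) and completes the proof of Theorem 3. ∎
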